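\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Cont}{\mathrm C}
\newcommand{\lt}{\mathfrak t}
\newcommand{\lieg}{\mathfrak g}
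\newcommand{\com}{\mathfrak c}
\newcommand{\Disc}{\mathcal D}
\newcommand{\Ell}{\mathcal E}
\newcommand{\Left}{\mathcal L}
\newcommand{\Rock}{\mathcal R}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Gt}{\widetilde G}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Homotopy classification of Rockland operators]{Homotopy classification of Rockland operators on filtered manifolds and scalar representatives for K-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce the homotopy classification of \(H\)-elliptic operators between two fixed vector bundles on any compact filtered manifold to their classical horizontal symbols and topological \(\K\)-theory. The bundles are not stabilised. A Weierstrass theorem for stratified groups transfers the classification to differential operators of large order. As an application, every class in \(\K_0(M)\) of a closed oriented manifold of odd dimension at least three is represented by a scalar hypoelliptic differential operator.
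\end{abstract}

\maketitle

\section{Introduction}

Let \(M\) be a manifold with subbundles \(0=H^0\subseteq H^1\subseteq\ldots\subseteq H^r=TM\) such that brackets of sections of \(H^i\) and \(H^j\) lie in \(H^{i+j}\). On such a filtered manifold, the sections of \(H^j\) count as operators of order \(j\). The fibres of
\[\lt=\bigoplus_{j=1}^r H^j/H^{j-1}\]
are the Lie algebras of graded nilpotent groups \(G_x\), the osculating groups. The leading part of an operator is a family of convolution operators on these groups. The operator is \(H\)-elliptic if this family and its adjoint satisfy the Rockland condition, that is, if they are injective in all non-trivial irreducible representations. Such operators are hypoelliptic, and Fredholm if \(M\) is compact, see \cite{HN,CGGP,vEY,DH}.

Their index theory was developed for contact manifolds in \cite{EM,vE,BvE} and in greater generality in \cite{Ew1,Mo1,GK,Mo2}. In particular, Ewert \cite{Ew1} described the \(\Cst\)-algebra \(\Sigma\) of principal symbols as a generalized fixed point algebra and proved that it is \(\KK\)-equivalent to \(\Cont(S^*M)\). This classifies \(H\)-elliptic symbols up to \emph{stable} homotopy, where the bundles may be enlarged at will and pseudodifferential operators are allowed.

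The question of Gelfand \cite{Gel} from which index theory grew is more precise. It asks for the homotopy classes of elliptic differential systems of a given size. For classical operators, the answer is very different from the stable one. A scalar elliptic operator has index zero in dimension at least three, and every elliptic differential operator has index zero in odd dimensions \cite{AS}. Both statements fail on contact manifolds \cite{vE,BvE}. Further scalar examples appear in \cite{GK}, whereas Goffeng and Helffer \cite{GH} found many filtered manifolds of higher step on which the index theory of sub-Laplacians is trivial.

In this article, we study Gelfand's question on an arbitrary compact filtered manifold. Let \(N\subseteq\lt^*\cong T^*M\) be the set of characters of the osculating groups. If \(H^1\) generates the filtration, then \(N=(H^1)^*\). A principal symbol restricts on \(N\) to a classical symbol, which we call its \emph{horizontal symbol}. Fix two vector bundles of any positive rank and an invertible horizontal symbol \(a\) between them. Let \(\Ell(a)\) be the space of \(H\)-elliptic symbols that extend \(a\). These spaces are the fibres of a fibration. We show in Theorem~\ref{thm:main} that \(\Ell(a)\) is non-empty if and only if the class \([a]\in\K^0(N)\) extends to \(T^*M\). Every such extension is the class of an element of \(\Ell(a)\), and
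\[\pi_i(\Ell(a))\cong\K^{-i}(T^*M\setminus N)\qquad\text{for all }i\geq0.\]
Thus all unstable information is contained in the horizontal symbol. For overdetermined systems there is no obstruction: the extensions satisfying the Rockland condition are dense and form a weakly contractible space.

When \(H^1\) generates the filtration, we obtain the same classification for differential operators in the limit of large order, with \(\Z/2\)-equivariant \(\K\)-theory in place of \(\K\)-theory (Theorem~\ref{thm:diff}). This requires approximating symbols by differential operators without enlarging the bundles. We do this by means of a Weierstrass theorem for stratified groups (Theorem~\ref{thm:weier}).

As a consequence, scalar operators carry much more index theory than the examples above suggest. On a connected manifold of dimension at least three, every integer is the index of a scalar \(H\)-elliptic operator if and only if some osculating group is not Abelian. Our last result, Theorem~\ref{thm:scalar}, concerns manifolds without a given filtration. On every closed oriented manifold of odd dimension at least three there is a sum of squares of vector fields \(\Delta\) such that \emph{every} class in \(\K_0(M)\) is represented by a scalar, maximally hypoelliptic differential operator
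\[P=\Delta^{2k}+\text{terms of lower order}.\]
In even dimensions at least six, the same holds for all classes that vanish on a ball. The method gives no bound for \(k\), so it does not decide the questions on second order operators in \cite{GH}.

The classification rests on the stability of the commutator ideal of \(\Sigma\). On a contact manifold, this is the Hermite ideal of Epstein and Melrose \cite{EM}, which is a bundle of compact operators. That characters govern the unstable behaviour of nilpotent group \(\Cst\)-algebras goes back to the stable rank computation of Sudo and Takai \cite{ST}. Composition series for symbol algebras were constructed in \cite{Ew2,Cr1,Cr2}. The role of parity for differential operators is classical, see \cite{AS,SS}.

The article is organised as follows. Section~\ref{sec:prelim} collects the results that we use. The commutator ideal is examined in Section~\ref{sec:ideal}, and symbols are classified in Section~\ref{sec:class}. The Weierstrass theorem is proved in Section~\ref{sec:weier} and applied to differential operators in Section~\ref{sec:diff}. Section~\ref{sec:scalar} treats scalar operators.

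\section{Filtered manifolds and their symbols}\label{sec:prelim}

We begin by fixing notation. Throughout, \((M,H)\) is a filtered manifold of step \(r\), dimension \(n\) and homogeneous dimension \(d_H=\sum_j j\operatorname{rank}(H^j/H^{j-1})\). It need not be compact unless this is stated. A splitting of the filtration identifies \(\lt^*\) with \(T^*M\). The \(\K\)-theory of spaces is taken with compact supports.

\subsection{The algebra of principal symbols}
Let \(A\) be the \(\Cst\)-algebra of the bundle of osculating groups. Its irreducible representations are the pairs \((x,\pi)\) with \(x\in M\) and \(\pi\in\widehat{G_x}\). Let \(J\subset A\) be the common kernel of the trivial representations. The dilations \(\delta_\lambda\) act on \(A\) by \(\sigma_\lambda f=\lambda^{d_H}f\circ\delta_\lambda\).

A \emph{kernel of type zero} is a family of tempered distributions on the osculating groups whose fibrewise Euclidean Fourier transform is a dilation invariant function that is smooth away from the zero section of \(\lt^*\). Those with compact support over \(M\) act as multipliers of \(J\). Their closure is the \emph{algebra of principal symbols} \(\Sigma\). For a single graded group \(G\), the same construction gives a unital \(\Cst\)-algebra \(\Sigma(G)\).

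\begin{theorem}[{\cite[Sections 5--7, 9]{Ew1}, \cite[Section 8]{Ew2}}]\label{thm:ewert}\leavevmode
\begin{enumerate}
\item The algebra \(\Sigma\) is a continuous field over \(M\) with fibres \(\Sigma(G_x)\). Extension of representations to multipliers identifies the spectrum of \(\Sigma(G)\) with the set of non-trivial \(\pi\in\widehat G\) modulo dilations.
\item The essentially homogeneous distributions of order zero complete to a \(\Cst\)-algebra \(\Disc\) of multipliers of \(A\), and there is an extension
\begin{equation}\label{eq:disc}0\to A\to\Disc\to\Sigma\to0.\end{equation}
\item Let \(M\) be compact. An operator \(P\) of order zero between vector bundles is \(H\)-elliptic if and only if its symbol is invertible over \(\Sigma\). A lift of the symbol to \(\Disc\) is then Fredholm over \(A\) and has an index \(\sigma_H(P)\in\K_0(A)\). The class of \(P\) in \(\K_0(M)\) is that of a classical elliptic operator with symbol class \(\Psi^{-1}(\sigma_H(P))\), where \(\Psi\colon\K^0(T^*M)\to\K_0(A)\) is the Connes--Thom isomorphism.
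\end{enumerate}
\end{theorem}

The statement about \(\K\)-homology is obtained in the proof of the index theorem in \cite[Section~9.3]{Ew1}, see also \cite{BvE,Mo2}.

\subsection{Rockland operators}
Let \(G\) be a graded group. Write \(U=\bigoplus_m U_m\) for its complex enveloping algebra, graded by homogeneous degree, with the involution \(X^*=-X\) for \(X\in\lieg\). We use the following facts, see \cite[Chapter 4]{FR} and \cite[Section 2]{CGGP}.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} Let \(R\in U\) be a positive Rockland operator. In each non-trivial irreducible representation, \(R\) is essentially self-adjoint on the smooth vectors and has a positive lower bound, and its real powers preserve the smooth vectors. One has \(g(R)\in\Cst(G)\) for \(g\in\Cont_0([0,\infty))\), and these elements contain an approximate unit. If \(g\in\Cont_c^\infty(0,\infty)\), then \(g(R)\) is given by a Schwartz function.
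\item\label{R2} A product of homogeneous elements of \(U\) and real powers of positive Rockland operators belongs to \(\Sigma(G)\) if its total degree is zero.
\end{enumerate}

It is convenient to write all osculating groups as quotients of one group. Choose finitely many homogeneous sections of \(\lt\) that generate every fibre. Let \(\Gt\) be the group of the free graded Lie algebra on these generators, truncated above weight \(r\). There are graded surjections \(\Gt\to G_x\) that depend smoothly on \(x\). Integration along their fibres gives \(^*\)-homomorphisms
\begin{equation}\label{eq:free}
\Cont_0(M)\otimes\Cst(\Gt)\to A,\qquad \Cont_0(M)\otimes\Sigma(\Gt)\to\Sigma.
\end{equation}
On Euclidean Fourier transforms, these are the restrictions to the graded subbundle \(\lt^*\subseteq M\times\widetilde\lieg^*\). Hence both are onto. We use them to let elements of \(\Cst(\Gt)\) and \(\Sigma(\Gt)\) act as multipliers of \(A\) and \(\Sigma\).

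We call \((M,H)\) a \emph{Carnot manifold} if \(H^1\) generates every fibre of \(\lt\). In this case we only use generators of weight one, so that \(\Gt\) is stratified.

\subsection{Horizontal symbols and parity}
The characters of the osculating groups form the closed cone
\[N=\{(x,\xi)\in\lt^*\mid \xi([\lt_x,\lt_x])=0\}.\]
Its fibres may have varying dimension. Let \(SN\) be the quotient of \(N\setminus M\) by the dilations. Evaluation at characters restricts Fourier transforms to \(N\), and yields extensions
\begin{equation}\label{eq:char}
0\to I_A\to A\to\Cont_0(N)\to0,\qquad 0\to I\to\Sigma\to\Cont_0(SN)\to0.
\end{equation}

\begin{definition}
The image of a principal symbol in \(\Cont_0(SN)\) is its \emph{horizontal symbol}.
\end{definition}

Every finite-dimensional irreducible representation of a connected nilpotent group is a character. So \(I\) is the closed ideal generated by commutators, and all its irreducible representations are infinite-dimensional. We write \(I(G)\) for the corresponding ideal in \(\Sigma(G)\). The second map in \eqref{eq:free} sends \(\Cont_0(M)\otimes I(\Gt)\) onto \(I\).

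Let \(\theta\) be the automorphism of a graded group that acts by \((-1)^j\) in weight \(j\). We treat two cases at once. In the first, \(\Gamma\) is the trivial group and \(M\) is any filtered manifold. In the second, \(\Gamma=\{1,\theta\}\) and \(M\) is a Carnot manifold, so that \(\theta=-1\) on \(N=(H^1)^*\). In both cases \(\Gamma\) acts freely on \(SN\), and \eqref{eq:disc}, \eqref{eq:free} and \eqref{eq:char} are equivariant. Fix \(d\geq1\) and put \(V=\ell^2(\Gamma)\otimes\C^d\). For a \(\Gamma\)-algebra \(D\), let
\[D^\sharp=(\End(V)\otimes D)^\Gamma\cong M_d(D\rtimes\Gamma).\]
This is an exact functor, and \(\K_*(D^\sharp)=\K_*^\Gamma(D)\).

\section{The commutator ideal of the symbol algebra}\label{sec:ideal}

In this section we show that \(I\) is stable in a strong sense and compute its \(\K\)-theory.

\subsection{A composition series}
Fix a positive Rockland operator \(R\) on \(\Gt\) of even degree \(\nu\), and let \(\chi(t)=t/(1+t)\).

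\begin{lemma}\label{lem:lift}
For \(T\in\Sigma\), the multiplier \(T\chi(R)\) belongs to \(\Disc\) and lifts \(T\).
\end{lemma}
\begin{proof}
As \(J\) is essential in \(A\), we may compute with multipliers of \(J\). By continuity, assume that \(T\) is a kernel of type zero. Cutting off its Fourier transform to an annulus, write \(T=\int_0^\infty\sigma_\lambda(f)\frac{\mathrm d\lambda}{\lambda}\) with a fibrewise Schwartz function \(f\). The Fourier transform of \(u=\int_1^\infty\sigma_\lambda(f)\frac{\mathrm d\lambda}{\lambda}\) is smooth and agrees with that of \(T\) outside a compact set. Up to a Schwartz function, \(u\) is therefore essentially homogeneous with symbol \(T\), see \cite[Section 7.2]{Ew1}. So \(u\in\Disc\) lifts \(T\). We have
\[u-T\chi(R)=u(1+R)^{-1}-\int_0^1\lambda^\nu\sigma_\lambda(fR)(1+R)^{-1}\frac{\mathrm d\lambda}{\lambda}.\]
The first term lies in \(A\) by \ref{R1}, and the integral converges in norm in \(A\).
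\end{proof}

Thus \(\Disc'=J+\Sigma\chi(R)\) is the ideal of elements of \(\Disc\) that vanish in all trivial representations. If \(a\in J\), \(T\in\Sigma\) and \(\pi\) is non-trivial, then \ref{R1} gives
\begin{equation}\label{eq:limit}
\lim_{\lambda\to\infty}(\pi\circ\delta_\lambda)(a+T\chi(R))=\pi(T).
\end{equation}
So \(a+T\chi(R)\) vanishes on a dilation invariant set of non-trivial representations if and only if \(a\) and \(T\) both do.

\begin{lemma}\label{lem:series}
There are \(\Gamma\)-invariant ideals \(0=\Sigma_0\subseteq\ldots\subseteq\Sigma_l=\Sigma\) and \(0=\Disc_0\subseteq\ldots\subseteq\Disc_l=\Disc'\), and \(\Gamma\)-invariant subquotients \(B_j\) of \(A\), with equivariant isomorphisms
\[\Sigma_j/\Sigma_{j-1}\cong B_j,\qquad \Disc_j/\Disc_{j-1}\cong\Cont_0((0,\infty],B_j).\]
\end{lemma}
\begin{proof}
Choose a homogeneous basis \(Z_1,\ldots,Z_l\) of \(\widetilde\lieg\) with weights \(w_1\geq\ldots\geq w_l\). Let \(C_j\) be the set of non-trivial representations \((x,\pi)\) that annihilate \(Z_1,\ldots,Z_j\). Let \(J_j\), \(\Sigma_j\) and \(\Disc_j\) consist of the elements of \(J\), \(\Sigma\) and \(\Disc'\) that vanish on \(C_j\).

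The element \(Z_j\) is central modulo its predecessors, so it acts by non-zero scalars on \(C_{j-1}\setminus C_j\). The function \(h=\abs{\mathrm d\pi(Z_j)}^{1/w_j}\) on this set is continuous and homogeneous of degree one. Let \(B_j\) be the quotient of \(J_j/J_{j-1}\) with spectrum \(\{h=1\}\). The dilations give an isomorphism
\begin{equation}\label{eq:triv}J_j/J_{j-1}\cong\Cont_0((0,\infty),B_j).\end{equation}

Restriction to \(\{h=1\}\) embeds \(\Sigma_j/\Sigma_{j-1}\) into the multipliers of \(B_j\). Consider
\[e_j=(-Z_j^2)^\nu R^{-2w_j}\in\Sigma(\Gt).\]
It vanishes on \(C_j\) and equals \(R^{-2w_j}\) on \(\{h=1\}\). This shows that the irreducible representations of \(\Sigma_j/\Sigma_{j-1}\) are those coming from \(C_{j-1}\setminus C_j\). In each of them \(e_j\) is positive and injective, so that \(e_j\cdot(\Sigma_j/\Sigma_{j-1})\) is dense. As \(e_j\) is bounded, \(R\) has a uniform positive lower bound on \(\{h=1\}\). So \(e_j\) agrees there with \(g(R)\) for some \(g\in\Cont_0(0,\infty)\). Since \(g(R)\Sigma_j\subseteq J_j\), the embedding takes values in \(B_j\). By Theorem~\ref{thm:ewert}(i), the irreducible representations of \(B_j\) stay irreducible and inequivalent on its image. The Stone--Weierstrass theorem for type I algebras \cite[11.1.6]{Dix} shows that the image is \(B_j\).

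By \eqref{eq:limit}, \(\Disc_j=J_j+\Sigma_j\chi(R)\). Under \eqref{eq:triv}, the multiplier \(T\chi(R)\) with \(T\in\Sigma_j\) becomes the function \(\lambda\mapsto T\chi(\lambda^\nu R)\in B_j\). It is norm continuous and tends to \(0\) for \(\lambda\to0\) and to \(T\) for \(\lambda\to\infty\). This gives the second isomorphism. Finally, \(\theta\) preserves \(C_j\), \(h\) and \(R\).
\end{proof}

\subsection{Stability}
We use a theorem of Robert \cite[Corollary 1]{Rob}, which builds on work of Ortega, Perera and R{\o}rdam. It says that a separable \(\Cst\)-algebra of finite nuclear dimension is stable if it has no non-zero unital quotients and no non-zero bounded traces.

\begin{lemma}\label{lem:nuc}
The algebra \(\Sigma^\sharp\) is of type I and has finite nuclear dimension.
\end{lemma}
\begin{proof}
Both properties pass to hereditary subalgebras, quotients, extensions and tensor products with \(M_d(\Cont_0(M))\), see \cite{WZ}. By Lemma~\ref{lem:series} and \eqref{eq:free}, it suffices to consider \(\Cst(\Gt)\rtimes\Gamma\). Puk\'anszky's stratification for the basis \(Z_1,\ldots,Z_l\) gives a finite composition series of the liminal algebra \(\Cst(\Gt)\) whose subquotients have finite-dimensional Hausdorff spectra \(\Omega\), see \cite[Section~3.1]{CG} and \cite[Section 8]{Ew2}. It is \(\Gamma\)-invariant because \(\theta Z_j=\pm Z_j\). The crossed product of a subquotient is a \(\Cont_0(\Omega/\Gamma)\)-algebra whose fibres are sums of at most two algebras of compact operators. It is of type I, and its nuclear dimension is at most \(\dim(\Omega/\Gamma)\), as for every separable \(\Cont_0(\Omega/\Gamma)\)-algebra with AF fibres \cite{Car,HW}.
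\end{proof}

\begin{proposition}\label{prop:stable}
Let \(Y\) be a closed disc, possibly a point. Put \(\Sigma_Y=\Cont(Y)\otimes\Sigma^\sharp\) and \(I_Y=\Cont(Y)\otimes I^\sharp\). Let \(b\) be a positive multiplier of \(\Sigma_Y\) whose horizontal symbol is non-zero at every point of \(Y\times SN\). Then \(\overline{bI_Yb}\) is stable and full in \(I_Y\). The Hilbert module \(\overline{bI_Y}\) is isomorphic to \(\ell^2\otimes I_Y\).
\end{proposition}
\begin{proof}
Like \(I\), the algebra \(I_Y\) has no non-zero finite-dimensional representations. Let \(\rho\) be an irreducible representation of \(I_Y\), extended to \(\Sigma_Y\). It factors through a fibre over \(Y\times M\), so \(\rho(\Sigma_Y)\) is unital. Being of type I, it contains the compact operators. The quotient by the compact operators is a non-zero unital type I algebra, and thus has a finite-dimensional irreducible representation \(\tau\). This representation annihilates \(I_Y\). As \(\Gamma\) acts freely on \(SN\), it is the evaluation at a point of \(Y\times SN\). Hence \(\tau(b)\neq0\), and \(\rho(b)\) is not compact.

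It follows that \(D=\overline{bI_Yb}\) is full and that all its irreducible representations are infinite-dimensional. A type I algebra with this property has no non-zero unital quotients or bounded traces. So \(D\) is stable by Lemma~\ref{lem:nuc} and Robert's theorem.

Now \(D\) is the algebra of compact operators on \(\overline{bI_Y}\). Its stability gives \(\overline{bI_Y}\cong\ell^2\otimes\overline{bI_Y}\). The latter module is isomorphic to \(\ell^2\otimes I_Y\) because \(\overline{bI_Y}\) is full and countably generated \cite[Proposition~7.4]{Lan}.
\end{proof}

\subsection{\texorpdfstring{\(\K\)}{K}-theory}
Let \(\Disc_I\subseteq\Disc'\) be the ideal of elements that vanish in all characters. By \eqref{eq:limit}, there is an extension
\begin{equation}\label{eq:DI}0\to I_A\to\Disc_I\to I\to0.\end{equation}
The next lemma is close in spirit to the description of \(J\) as a crossed product of \(\Sigma\) by \(\R\) in \cite{DS,Cr1}.

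\begin{lemma}\label{lem:acyclic}
One has \(\K_*^\Gamma(\Disc_I)=0\).
\end{lemma}
\begin{proof}
The subquotients of \(\Disc'\) in Lemma~\ref{lem:series} are equivariantly contractible. So is \(\Disc'/\Disc_I\cong\Cont_0((0,\infty]\times SN)\). Now use the six-term sequences.
\end{proof}

We also need the Connes--Thom isomorphism of \cite[Section 9.2]{Ew1} in an equivariant and relative form.

\begin{proposition}\label{prop:thom}
The six-term sequence in \(\Gamma\)-equivariant \(\K\)-theory of \(I_A\to A\to\Cont_0(N)\) is isomorphic to that of the pair \((\lt^*,N)\). The isomorphism is the identity on \(\K_\Gamma^*(N)\), and it is compatible with \(\Psi\) under forgetting \(\Gamma\). In particular,
\[\K_{i+1}^\Gamma(I)\cong\K_i^\Gamma(I_A)\cong\K_\Gamma^{-i}(\lt^*\setminus N).\]
\end{proposition}
\begin{proof}
Let \(\mathcal G\) be the bundle of groups over \(M\times[0,1]\) whose Lie algebra at \((x,s)\) is \(\lt_x\) with the bracket multiplied by \(s\). The restrictions \(c_0\colon\Cst(\mathcal G)\to\Cont_0(\lt^*)\) and \(c_1\colon\Cst(\mathcal G)\to A\) define \(\Psi=c_{1*}c_{0*}^{-1}\). Call an equivariant homomorphism an equivalence if it induces isomorphisms on \(\K_*\) and \(\K_*^\Gamma\). We claim that \(c_0\) and \(c_1\) are equivalences.

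By the Mayer--Vietoris sequence, we may assume that \(\lt\) has a homogeneous frame. Order it by non-increasing weights, and let \(\mathcal G_j\) be the bundle of normal subgroups spanned by the first \(j\) vectors. Then \(\Cst(\mathcal G_0)=\Cont_0(M\times[0,1])\), where the restrictions are homotopy equivalences. Moreover, \(\Cst(\mathcal G_j)=\Cst(\mathcal G_{j-1})\rtimes\R\), and \(\Gamma\) acts on \(\R\) by a sign. For \(\R\rtimes\Gamma\)-algebras \(D\), there is a natural isomorphism
\[\K_*^\Gamma(D\rtimes\R)\cong\K_*^\Gamma(D\otimes\Cont_0(\R)).\]
This is the Connes--Kasparov isomorphism with coefficients for the amenable group \(\R\rtimes\Gamma\) \cite[Section 5]{Kas2}. Tensoring with \(\Cont_0(\R)\) preserves equivalences, as one sees by splitting \(\R\) into \(\{0\}\) and its complement. The claim follows by induction on \(j\).

The set \(N\times[0,1]\) consists of characters of \(\mathcal G\). The resulting extension with quotient \(\Cont_0(N\times[0,1])\) maps by \(c_0\) and \(c_1\) to the two extensions in the statement. The Five Lemma identifies their six-term sequences. Finally, the boundary map of \eqref{eq:DI} is bijective by Lemma~\ref{lem:acyclic}.
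\end{proof}

\section{Homotopy classification of symbols}\label{sec:class}

In this section \(M\) is compact. Let \(E,F\) be complex \(\Gamma\)-vector bundles of positive rank over \(M\), where \(\Gamma\) acts trivially on \(M\). For large \(d\) they are the ranges of projections \(p,q\in\Cont(M)^\sharp\). The \(\Gamma\)-invariant principal symbols from \(E\) to \(F\) are the elements of \(q\Sigma^\sharp p\).

\subsection{\texorpdfstring{\(H\)}{H}-elliptic symbols}
\begin{definition}
Let \(\Ell^\Gamma\) be the space of invertible \(\Gamma\)-invariant symbols from \(E\) to \(F\), with the norm topology. Let \(\Ell_N^\Gamma\) be the space of equivariant isomorphisms between the pullbacks of \(E\) and \(F\) to \(SN\). For \(a\in\Ell^\Gamma_N\), let \(\Ell^\Gamma(a)\subseteq\Ell^\Gamma\) consist of the symbols with horizontal symbol \(a\).
\end{definition}

Each \(a\in\Ell_N^\Gamma\) has a difference class \([a]\in\K^0_\Gamma(N)\). Each \(T\in\Ell^\Gamma\) has an index in \(\K_0^\Gamma(A)\) as in Theorem~\ref{thm:ewert}. We denote the corresponding element of \(\K_\Gamma^0(\lt^*)\) by \(\sigma(T)\). Smooth symbols are dense, so every component of \(\Ell^\Gamma\) contains the symbol of an \(H\)-elliptic operator.

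We need a standard fact on Hilbert modules, compare \cite{Min}. Fredholm means invertible modulo compact operators.

\begin{lemma}\label{lem:mingo}
Let \(D\) be a separable \(\Cst\)-algebra. A Fredholm operator \(T\) on \(\Hil=\ell^2\otimes D\) with index zero in \(\K_0(D)\) has an invertible compact perturbation.
\end{lemma}
\begin{proof}
The index map is an isomorphism from \(\K_1\) of the corona algebra to \(\K_0(D)\). So, for some \(k\), the operator \(T\oplus1\) on \(\Hil\oplus\Hil^k\) is connected to the identity modulo compact operators. Hence \(T\oplus1\) has an invertible compact perturbation.

Positive invertible elements lift to invertible ones, so we may assume that \(T\) is unitary modulo compact operators. Let \(e\) project onto so many coordinates of \(\ell^2\) that \(\norm{(T^*T-1)(1-e)}<1\). By polar decomposition, \(T(1-e)\) is a compact perturbation of an adjointable isometry \(v\) on \((1-e)\Hil\), and \(v^*Te\) is compact. Therefore, \(T\) is a compact perturbation of an operator
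\[T_1\oplus v\colon e\Hil\oplus(1-e)\Hil\to\ker v^*\oplus\operatorname{ran}v.\]
As \((1-e)\Hil\cong(1-e)\Hil\oplus\Hil^k\), this operator agrees with \(T_1\oplus v\oplus1\) up to unitaries on both sides.
\end{proof}

\begin{theorem}\label{thm:main}
Let \((M,H)\) be a compact filtered manifold and \(a\in\Ell_N^\Gamma\).
\begin{enumerate}
\item The horizontal symbol map \(\Ell^\Gamma\to\Ell_N^\Gamma\) is a Serre fibration.
\item If \(\Ell^\Gamma(a)\) is non-empty, every choice of base point gives
\[\pi_i(\Ell^\Gamma(a))\cong\K_\Gamma^{-i}(\lt^*\setminus N)\qquad\text{for all }i\geq0.\]
\item One has \(\sigma(\Ell^\Gamma(a))=\{x\in\K_\Gamma^0(\lt^*)\mid x|_N=[a]\}\). In particular, \(a\) extends to an invertible symbol if and only if \([a]\) extends to \(\lt^*\).
\end{enumerate}
\end{theorem}
\begin{proof}
If \(\Ell^\Gamma\) is non-empty, multiplication by one of its elements identifies the map in (i) with \(\GL(p\Sigma^\sharp p)\to\GL(p(\Sigma/I)^\sharp p)\). This is a Serre fibration, as for every surjection of Banach algebras.

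The group \(\GL_1(pI^\sharp p)\) of invertible elements in \(p+pI^\sharp p\) acts freely and transitively on each non-empty fibre. By Proposition~\ref{prop:stable}, the algebra \(pI^\sharp p\) is stable and full in \(I^\sharp\). For a stable algebra \(D\), one has \(\pi_i(\GL_1(D))=\K_{i+1}(D)\), see \cite{Tho}. So (ii) follows from Proposition~\ref{prop:thom}.

For (iii), consider the ideal \(B=A+\Disc_I\) of \(\Disc\). It satisfies
\[\Disc/B=\Cont(SN),\qquad B/\Disc_I=\Cont_0(N),\qquad B/A=I.\]
Lift \(a\) to \(T\in q\Sigma^\sharp p\) and further to \(u\in q\Disc^\sharp p\). Then \(u\colon pB^\sharp\to qB^\sharp\) is Fredholm. Let \(y\in\K_0^\Gamma(B)\) be its index. The image of \(y\) in \(\K_\Gamma^0(N)\) is \([a]\), and its image in \(\K_0^\Gamma(I)\) is the index of
\begin{equation}\label{eq:T}T\colon pI^\sharp\to qI^\sharp.\end{equation}
If \(T\) is invertible, then \(y\) is the image of \(\sigma(T)\), and so \(\sigma(T)|_N=[a]\).

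Conversely, suppose that \(x|_N=[a]\). The map \(\K_0^\Gamma(B)\to\K_\Gamma^0(N)\) is injective by Lemma~\ref{lem:acyclic}. Hence \(y\) is the image of \(x\in\K_0^\Gamma(A)\), and \eqref{eq:T} has index zero. Both modules in \eqref{eq:T} are isomorphic to \(\ell^2\otimes I^\sharp\) by Proposition~\ref{prop:stable}. By Lemma~\ref{lem:mingo}, we can add an element of \(qI^\sharp p\) to \(T\) so that \eqref{eq:T} becomes invertible. Then \(T\) is invertible both on the ideal and in the quotient. Thus \(T\in\Ell^\Gamma(a)\).

The difference \(x-\sigma(T)\) vanishes on \(N\), so it comes from \(\K_\Gamma^0(\lt^*\setminus N)\). By the proof of (ii) and the naturality of the boundary maps of \eqref{eq:DI} and \eqref{eq:disc}, it equals \(\sigma(v)\) for some \(v\in\GL_1(pI^\sharp p)\). Then \(\sigma(Tv)=x\).
\end{proof}

\begin{remark}
If \(\Ell^\Gamma(a)\) is non-empty, the theorem gives the exact sequence
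\[\cdots\to\pi_{i+1}(\Ell_N^\Gamma)\to\K_\Gamma^{-i}(\lt^*\setminus N)\to\pi_i(\Ell^\Gamma)\to\pi_i(\Ell_N^\Gamma)\to\cdots.\]
Its connecting map is also topological. Up to sign, it is the composite
\[\pi_{i+1}(\Ell_N^\Gamma)\to\K_\Gamma^{-i-2}(SN)\to\K_\Gamma^{-i-1}(N)\to\K_\Gamma^{-i}(\lt^*\setminus N)\]
of stabilisation and two boundary maps. Indeed, \(B/I_A=\Cont_0(N)\oplus I\), so the boundary maps from these two summands to \(I_A\) add up to zero on classes that come from \(B\).
\end{remark}

\begin{example}
If \(G_x\) is not Abelian, then \(N_x\) is a proper subspace of \(\lt_x^*\), and \(\K^0(\lt_x^*)\to\K^0(N_x)\) is zero. So the horizontal symbol of an \(H\)-elliptic operator is stably trivial at \(x\). This excludes chiral Dirac symbols, in agreement with \cite{Has}.
\end{example}

\subsection{Overdetermined symbols}
Now let \(a\) be an injective equivariant horizontal symbol. Write \(\Left^\Gamma(a)\) for the space of its left invertible lifts to \(q\Sigma^\sharp p\).

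\begin{theorem}\label{thm:over}
Suppose that \(\operatorname{rank}F>\operatorname{rank}E\). Then \(\Left^\Gamma(a)\) is open and dense in the affine space of all lifts of \(a\), and it is weakly contractible.
\end{theorem}
\begin{proof}
Openness is clear. Let \(T\) be a continuous family of lifts over a closed disc \(Y\) that is left invertible on \(\partial Y\). It suffices to make \(T\) left invertible by an arbitrarily small perturbation in \(qI_Yp\) that vanishes on \(\partial Y\).

Choose \(c>0\) with \(a^*a\geq c\), and \(T^*T\geq c\) on \(\partial Y\). Then \(h=(cp-T^*T)_+\) lies in \(pI_Yp\) and vanishes on \(\partial Y\). For \(\delta>0\), put \(b=(\delta q-TT^*)_+\). Its horizontal symbol vanishes nowhere because \(a\) is nowhere surjective. By Proposition~\ref{prop:stable}, there is \(k\in\overline{bI_Y}\) with \(k^*k=h\). This element lies in \(qI_Yp\), vanishes on \(\partial Y\), and satisfies \(\norm k\leq\sqrt c\) and \(\norm{T^*k}\leq\sqrt{\delta c}\). For \(0<\varepsilon\leq1\), we obtain
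\[(T+\varepsilon k)^*(T+\varepsilon k)\geq T^*T+\varepsilon^2h-2\varepsilon\sqrt{\delta c}\,p\geq\bigl(\varepsilon^2c-2\varepsilon\sqrt{\delta c}\bigr)p.\]
For each \(\varepsilon\), the constant on the right is positive if \(\delta\) is small.
\end{proof}

\section{A Weierstrass theorem for stratified groups}\label{sec:weier}

In this section \(G\) is a stratified group, \(X_1,\ldots,X_{n_1}\) is a basis of the first layer, and \(\Delta=-\sum X_i^2\). Let \(\com\subset U\) be the ideal generated by \([\lieg,\lieg]\). We approximate elements of \(\Sigma(G)\) by fractions of differential operators.

\begin{definition}
An \emph{elementary denominator} is an operator \(\Delta^a+\sum_iA_i^*A_i\) with \(a\geq1\) and finitely many \(A_i\in\com\cap U_a\). A \emph{denominator} is a product of elementary denominators.
\end{definition}

Elementary denominators are positive Rockland operators. Fix \(m\geq0\). For a denominator \(W\) of degree \(w\) and \(P\in U_{m+2w}\), we can thus use \ref{R2} to define
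\[[P]_W=\Delta^{-m/4}(W^*)^{-1}PW^{-1}\Delta^{-m/4}\in\Sigma(G).\]
These fractions satisfy
\begin{equation}\label{eq:expand}[W_2^*PW_2]_{W_1W_2}=[P]_{W_1}.\end{equation}
We say that an element \(T\) has \emph{parity} \(m\) if \(\theta(T)=(-1)^mT\). All fractions \([P]_W\) have this property.

\subsection{Approximation at a fixed central character}
Suppose that \(G\) has step \(s\geq2\). Fix a non-zero \(Z\) in the last layer and put \(z=-Z^2\in U_{2s}\). Let \(\rho\) be the direct sum of all irreducible representations in which \(z=1\). As \(z\Delta^{-s}\) is bounded by \ref{R2}, there is \(c>0\) with \(\Delta\geq c\) in \(\rho\).

The proof of the next lemma uses analytic vectors, so it needs an operator that is elliptic in the classical sense. We then approximate this operator by roots of denominators of a suitable degree.

\begin{lemma}\label{lem:central}
Let finitely many \(\kappa\in\Cst(G)\) of parity \(m\) and \(\varepsilon>0\) be given. Then there are an elementary denominator \(Q\), of some degree \(q\), and \(k\geq1\) such that for each \(\kappa\) there is \(P\in zU\cap U_{m+2kq}\) with
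\[\norm{\rho(\kappa)-\rho(Q^{-k}PQ^{-k})}<\varepsilon.\]
\end{lemma}
\begin{proof}
Extend \(X_1,\ldots,X_{n_1}\) to a homogeneous basis \((X_i)\) of \(\lieg\) with weights \(w_i\). Put
\[L=1+\sum_i(-X_i^2)^s,\qquad \widetilde L=z^s+\sum_iz^{s-w_i}(-X_i^2)^s\in U_{2s^2}.\]
These operators agree in \(\rho\), and \(L\) is strongly elliptic. We use the following properties of such operators \cite[Chapters I and III]{Robinson}. In every unitary representation, \(L\) is essentially self-adjoint on the smooth vectors, and these form a core for all powers of \(L\). For \(D\in U\), the operator \(DL^{-\mu}\) is bounded for large \(\mu\), uniformly in the representation, and \(De^{-L}\) is given by a function in \(L^1(G)\).

\emph{Step 1. The elements \(g(L)Dh(L)\) with \(g,h\in\Cont_c(0,\infty)\) and \(D\in U\) span a dense subspace of \(\Cst(G)\).}
Suppose that a bounded functional \(\omega\) annihilates them. Write \(\omega=\langle\pi(\,\cdot\,)v,v'\rangle\) for a unitary representation \(\pi\), and consider
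\[\varphi(x)=\langle\pi(x)h(L)v,\overline g(L)v'\rangle,\qquad x\in G.\]
This smooth function satisfies \(\norm{L^j\varphi}_\infty\leq C^{j+1}\) for all \(j\). Such a bound for the iterates of an analytic elliptic operator implies that \(\varphi\) is real analytic \cite{KN}. By assumption, all derivatives of \(\varphi\) vanish at the identity. So \(\varphi=0\), and \(\omega\) annihilates \(g(L)\Cst(G)h(L)\) for all \(g,h\). Hence \(\omega=0\).

As \(\theta(L)=L\), it remains to approximate finitely many elements \(g(L)Dh(L)\), where \(D\) is homogeneous of a degree congruent to \(m\) modulo \(2\). From now on, all operators act in \(\rho\).

\emph{Step 2. The operator \(L\) may be replaced by a root of a denominator.}
For \(j\geq1\), put \(a_j=2js^2+s+1\) and
\[Q_j=z\widetilde L^j\Delta\widetilde L^j+\eta_j\Delta^{a_j},\]
where \(\eta_j>0\) is chosen below. Then \(\eta_j^{-1}Q_j\) is an elementary denominator, with \(A_i=\eta_j^{-1/2}ZX_i\widetilde L^j\) for \(i\leq n_1\). Its degree \(2a_j\) is congruent to \(2\) modulo \(2s\).

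As quadratic forms on smooth vectors, \(c\leq\Delta\leq n_1L\) and \(\Delta^{a_j}\leq C_jL^{b_j}\) for some constants \(C_j,b_j>0\). Hence
\[cL^{2j}\leq Q_j\leq\phi_j(L),\qquad \phi_j(t)=n_1t^{2j+1}+\eta_jC_jt^{b_j}.\]
The smooth vectors are a core for all these operators, so the inequalities hold for their closures. Put \(S_j=Q_j^{1/(2j)}\). The L\"owner--Heinz inequality gives
\begin{equation}\label{eq:heinz}
\phi_j(L)^{-1/(2j)}\leq S_j^{-1}\leq c^{-1/(2j)}L^{-1},\qquad \norm{L^\mu S_j^{-\mu}}\leq c^{-\mu/(2j)}\quad\text{for }0\leq\mu\leq j.
\end{equation}
Choose \(\eta_j\) with \(\eta_jC_jj^{b_j}\leq1\). Then \(\phi_j(t)\leq(n_1+1)t^{2j+1}\) on \([1,j]\), and \(\phi_j(t)\geq t^{2j}\) on \([1,\infty)\). So \(\phi_j(t)^{-1/(2j)}\to t^{-1}\) uniformly on \([1,\infty)\). It follows that \(S_j^{-1}\to L^{-1}\) in norm.

Therefore, \(E_j=h(S_j)-h(L)\) tends to zero for each \(h\in\Cont_c(0,\infty)\). For fixed \(\mu\), the second part of \eqref{eq:heinz} shows that \(L^{2\mu}E_j\) is uniformly bounded for large \(j\). Thus
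\[\norm{L^\mu E_j}^2\leq\norm{E_j}\,\norm{L^{2\mu}E_j}\to0.\]
Consequently, \(g(S_j)Dh(S_j)\to g(L)Dh(L)\) in norm. We fix one large \(j\) and put \(Q=\eta_j^{-1}Q_j\) and \(q=2a_j\).

\emph{Step 3. Homogenisation.}
After renaming \(g\) and \(h\), we have to approximate finitely many elements \(g(Q)Dh(Q)\) with \(g,h\in\Cont_c(0,\infty)\), \(D\in U_e\) and \(e\equiv m\bmod2\). Since \(q\equiv2\bmod2s\), there are integers \(\alpha,\beta\geq e\) such that
\begin{equation}\label{eq:degree}(\alpha+\beta)q+m-e=2s\gamma\qquad\text{for an integer }\gamma\geq1.\end{equation}
This property persists if \(\alpha\) or \(\beta\) is increased by \(s\). The operator \(Q\) has a positive lower bound, so \(Q^{-\alpha}DQ^{-\beta}\) is bounded by \ref{R2}. On the spectrum of \(Q\), the functions \(t^\alpha g(t)\) and \(t^\beta h(t)\) are uniform limits of polynomials in \(t^{-s}\). Hence \(g(Q)Dh(Q)\) is a norm limit of linear combinations of operators \(Q^{-\alpha}DQ^{-\beta}\) whose exponents satisfy \eqref{eq:degree}. For \(k\geq\alpha,\beta\), such an operator equals
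\[Q^{-k}\bigl(z^\gamma Q^{k-\alpha}DQ^{k-\beta}\bigr)Q^{-k}.\]
The middle factor lies in \(zU\) and has degree \(m+2kq\). One large \(k\) serves for all terms.
\end{proof}

\subsection{The approximation theorem}
\begin{theorem}\label{thm:weier}
Let \(G\) be a stratified group and \(m\geq0\). Let finitely many \(T_i\in\Sigma(G)\) of parity \(m\) and \(\varepsilon>0\) be given. Then there are a denominator \(W\), of some degree \(w\), and \(P_i\in U_{m+2w}\) with
\[\norm{T_i-[P_i]_W}<\varepsilon.\]
If \(T_i\in I(G)\), one can take \(P_i\in\com\).
\end{theorem}
\begin{proof}
If \(G\) is Abelian, this is the classical Weierstrass theorem on a sphere, with \(W\) a power of \(\Delta\). Otherwise, choose \(Z\) and \(\rho\) as above and argue by induction on the dimension.

Let \(I_Z\) be the kernel of the surjection \(\Sigma(G)\to\Sigma(G/\exp\R Z)\). Denominators and homogeneous elements of \(U\) and \(\com\) lift from the quotient group to \(G\). So the induction hypothesis gives a denominator \(W_1\) of degree \(w_1\), operators \(P_i'\) and elements \(K_i\in I_Z\) with
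\[\norm{T_i-[P_i']_{W_1}-K_i}<\varepsilon.\]
Here \(P_i'\in\com\) if \(T_i\in I(G)\). By averaging, we may assume that \(K_i\) has parity \(m\). In view of \eqref{eq:expand}, it suffices to approximate all \(K_i\) arbitrarily well by fractions \([P_i'']_{W_1W_2}\) with a common \(W_2\) and \(P_i''\in zU\subseteq\com\). These fractions lie in \(I_Z\). The norm of \(I_Z\) can be computed in \(\rho\), by dilation invariance.

The argument with \(e_j\) in the proof of Lemma~\ref{lem:series}, applied to \(z\Delta^{-s}\), shows that \(\rho(I_Z)\subseteq\rho(\Cst(G))\). So \(\rho(K_i)=\rho(\kappa_i)\) for some \(\kappa_i\in\Cst(G)\) of parity \(m\). By \ref{R1}, it is approximated in \(\rho\) by \(g(\Delta)\kappa_ig(\Delta)\) with \(g\in\Cont_c^\infty(0,\infty)\), and
\[\kappa_i'=W_1^*\Delta^{m/4}g(\Delta)\,\kappa_i\,g(\Delta)\Delta^{m/4}W_1\]
belongs to \(\Cst(G)\). The operator \(B=W_1^{-1}\Delta^{-m/4}\) is bounded in \(\rho\), and \(B^*\kappa_i'B=g(\Delta)\kappa_ig(\Delta)\). Apply Lemma~\ref{lem:central} to the \(\kappa_i'\), with \(m+2w_1\) in place of \(m\). It approximates them by \(Q^{-k}P_i''Q^{-k}\). Since \(B^*Q^{-k}P_i''Q^{-k}B=[P_i'']_{W_1Q^k}\), we can take \(W_2=Q^k\).
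\end{proof}

Denominators do not affect homotopy classes, for the following reason. Let \(W\) have degree \(2k\). Multiplying all \(A_i\) in its factors by \(t\in[0,1]\) gives denominators \(W_t\) with \(W_0=\Delta^k\) and \(W_1=W\). Then
\begin{equation}\label{eq:ut}u_t=\Delta^{m/4}W_t\Delta^{-k-m/4}\end{equation}
is a continuous path of \(\theta\)-invariant invertible elements of \(1+I(G)\) with \(u_0=1\).

\section{Homotopy classification of differential operators}\label{sec:diff}

Let \((M,H)\) be a compact Carnot manifold and \(\Gamma=\{1,\theta\}\). Fix vector bundles \(E,F\) and \(m\geq0\). Let \(\theta\) act trivially on \(E\) and by \((-1)^m\) on \(F\). We write \(\Delta\) for the sub-Laplacian of \(\Gt\) and for its images on the osculating groups.

The leading part of a differential operator of \(H\)-order \(m\) is a section \(P\) of \(U_m(\lt)\otimes\Hom(E,F)\), and every smooth section occurs. Its class modulo \(\com\) is a homogeneous polynomial \(a\) on \((H^1)^*\). This is the classical principal symbol of order \(m\). For \(\Delta\), we denote it by \(\abs\xi^2\). The normalised symbol
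\[[P]=\Delta^{-m/4}P\Delta^{-m/4}\]
is \(\Gamma\)-invariant. Its horizontal symbol is the restriction of \(a\) to \(\abs\xi=1\). The operator is \(H\)-elliptic if and only if \([P]\) is invertible. If \([P]\) is left invertible, the operator satisfies the Rockland condition and has a left parametrix \cite{DH}.

Let \(\Rock^m\) be the space of sections \(P\) with \([P]\) invertible. It is open, so its weak homotopy type is the same for smooth and for continuous sections. We work with continuous ones. The map \(P\mapsto\Delta P\Delta\) from \(\Rock^m\) to \(\Rock^{m+4}\) preserves the normalised symbol.

\begin{theorem}\label{thm:diff}
The normalised symbol induces bijections
\[\varinjlim_k\pi_i(\Rock^{m+4k})\to\pi_i(\Ell^\Gamma)\]
for all \(i\geq0\) and all base points. The same holds for the operators with prescribed classical principal symbol \(\abs\xi^{4k}a\) and the space \(\Ell^\Gamma(a)\). It also holds for \(\Left^\Gamma(a)\) if invertibility is replaced by left invertibility.
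\end{theorem}
\begin{proof}
The three cases are proved together. Let \((T_y)\) be a family in the target space over a closed disc \(Y\), such that \(T_y=[P_y]\) on \(\partial Y\) for a continuous family of differential symbols. After renaming, we may assume that their order is \(m\). It suffices to extend \(\Delta^kP_y\Delta^k\), for some \(k\), to a family of differential symbols over \(Y\) whose normalisation is homotopic to \(T\) relative to \(\partial Y\).

Extend \(P_y\) to \(Y\) without regard to invertibility, keeping the classical principal symbol fixed if it is prescribed. The family \(T_y-[P_y]\) vanishes on \(\partial Y\). By \eqref{eq:free}, it is approximated by finite sums \(\sum_i\varphi_iT_i\). Here the \(\varphi_i\) are sections of \(\Hom(E,F)\) over \(Y\times M\) that vanish on \(\partial Y\times M\), and the \(T_i\in\Sigma(\Gt)\) have parity \(m\). If \(a\) is prescribed, we can take \(T_i\in I(\Gt)\).

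Theorem~\ref{thm:weier} gives a denominator \(W\) of degree \(2k\) and a family \(P_y'\) of order \(m+4k\), vanishing on \(\partial Y\), such that
\[T_y'=[P_y]+[P_y']_W\]
is uniformly close to \(T_y\). If \(a\) is prescribed, \(P_y'\) takes values in \(\com\). So the linear homotopy from \(T\) to \(T'\) stays in the target space and is constant on \(\partial Y\).

With \(u_t\) as in \eqref{eq:ut}, consider the family \(u_t^*T_y'u_t\) over \(Y\times[0,1]\). On \(\partial Y\times[0,1]\) it is the normalisation of \(W_t^*P_yW_t\). On \(Y\times\{1\}\) it is the normalisation of \(W^*P_yW+P_y'\). These two families of differential symbols fit together to a family over a disc with boundary values \(\Delta^kP_y\Delta^k\). The cylinder provides the required homotopy to \(T'\).
\end{proof}

Together with Theorems~\ref{thm:main} and~\ref{thm:over}, this decides when lower order terms can make an operator satisfy the Rockland condition, once the order has been raised.

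\begin{corollary}\label{cor:diff}
Let \(a\) be a homogeneous polynomial on \((H^1)^*\) with values in \(\Hom(E,F)\) that is injective for \(\xi\neq0\).
\begin{enumerate}
\item Suppose \(\operatorname{rank}F=\operatorname{rank}E\). A class \(x\in\K_\Gamma^0(\lt^*)\) is the class of an \(H\)-elliptic differential operator from \(E\) to \(F\) with classical principal symbol \(\abs\xi^{4k}a\), for some \(k\), if and only if \(x|_N=[a]\).
\item Suppose \(\operatorname{rank}F>\operatorname{rank}E\). For large \(k\), there is a differential operator with classical principal symbol \(\abs\xi^{4k}a\) that satisfies the Rockland condition.
\end{enumerate}
\end{corollary}

\section{Scalar operators and \texorpdfstring{\(\K\)}{K}-homology}\label{sec:scalar}

We now take \(E=F=M\times\C\) and \(a=1\), so that \([a]=0\). For compact \(M\), Theorem~\ref{thm:main} shows that every class coming from \(\K^0(\lt^*\setminus N)\) belongs to a scalar \(H\)-elliptic operator. On a Carnot manifold, Corollary~\ref{cor:diff} shows that every class coming from \(\K^0_{\Z/2}(\lt^*\setminus N)\) belongs to a scalar differential operator \(\Delta^{2k}+\text{lower order terms}\).

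\subsection{Indices of scalar operators}
\begin{corollary}
Let \((M,H)\) be a compact connected filtered manifold of dimension at least three.
\begin{enumerate}
\item If some osculating group is not Abelian, every integer is the index of a scalar \(H\)-elliptic pseudodifferential operator. Otherwise, all such operators have index zero.
\item Let \(M\) be a Carnot manifold of step at least two. If \(d_H\) is even, every integer is the index of a scalar \(H\)-elliptic differential operator. If \(d_H\) is odd, all \(H\)-elliptic differential operators have index zero.
\end{enumerate}
\end{corollary}
\begin{proof}
If some \(G_x\) is not Abelian, the open set \(\lt^*\setminus N\) contains a ball of dimension \(2n\). Its Bott class has topological index \(\pm1\). If all \(G_x\) are Abelian, a scalar symbol is a function on a sphere bundle with simply connected fibres. If it is invertible, it is homotopic to a function on \(M\). This proves (i).

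For (ii), note that \(d_H\) has the parity of the number of eigenvalues \(-1\) of \(\theta\) on a fibre. A non-zero covector of weight two is a fixed point of \(\theta\) in \(\lt^*\setminus N\). If \(d_H\) is even, it has a neighbourhood that is equivariantly diffeomorphic to a complex representation of \(\Z/2\). So the Bott class above lifts to an equivariant class. If \(d_H\) is odd, \(\theta\) reverses the orientation of \(T^*M\) and fixes the class of every differential operator. The cohomological index formula \cite{AS} shows that the index equals its negative.
\end{proof}

The next lemma also applies to non-compact manifolds.

\begin{lemma}\label{lem:onto}
Let \((M,H)\) be a Carnot manifold of step two such that \(H^1\) is oriented and of even rank. Then
\[\K^*_{\Z/2}(\lt^*\setminus N)\cong R(\Z/2)\otimes\K^*(\lt^*\setminus N).\]
If \((TM/H^1)^*\) has a nowhere vanishing section \(\alpha\), the map \(\K^0_{\Z/2}(\lt^*\setminus N)\to\K^0(\lt^*)\) is onto.
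\end{lemma}
\begin{proof}
The space \(\lt^*\setminus N\) is the pullback of the bundle \((H^1)^*\) to \((TM/H^1)^*\setminus M\). Here \(\theta\) acts trivially on the base and by \(-1\) in the fibres. By the Thom isomorphism \cite[Section 5]{Kas1}, its equivariant \(\K\)-theory is that of the graded algebra of sections of the Clifford bundle. On this algebra, \(\theta\) is conjugation by the chirality element. This is a globally defined, even, self-adjoint unitary because \(H^1\) is oriented and of even rank. So the action is inner. This gives the formula, and it shows that the forgetful map to \(\K^*(\lt^*\setminus N)\) is onto.

The inclusion of \(N\) into \(\lt^*\) factors through the proper map \(N\times[0,\infty)\to\lt^*\) given by \((\xi,t)\mapsto\xi+t\alpha\). Hence the restriction to \(N\) is zero in \(\K\)-theory, and \(\K^0(\lt^*\setminus N)\to\K^0(\lt^*)\) is onto.
\end{proof}

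\begin{example}
Let \(M\) be a compact cooriented contact manifold. Then \(\lt^*\setminus N=(H^1)^*\times(\R\setminus\{0\})\), and \(H^1\) has a complex structure. In the limit \(k\to\infty\), the space of scalar \(H\)-elliptic operators with classical principal symbol \(\abs\xi^{4k}\) therefore has the homotopy groups \(\pi_i\cong\K^{i+1}(M)^4\).
\end{example}

\subsection{Scalar representatives on oriented manifolds}
Finally, let \(M\) be a closed connected oriented manifold of dimension \(n\) with a volume form. No filtration is given. We identify \(\K_0(M)\) with \(\K^0(T^*M)\) through symbols of elliptic operators. The \emph{degree} of a class is its restriction to a cotangent fibre. It lies in \(\K^0(\R^n)\), so it always vanishes if \(n\) is odd.

Let \(P\) be a polynomial of degree \(m\) in vector fields \(X_1,\ldots,X_l\) with smooth coefficients. We call \(P\) \emph{maximally hypoelliptic} if it is hypoelliptic and if, on every open set, \(Pu\in L^2_{\mathrm{loc}}\) implies \(X_{j_1}\cdots X_{j_i}u\in L^2_{\mathrm{loc}}\) for all \(i\leq m\).

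\begin{lemma}\label{lem:geom}
Let \(n=3\) or \(n\geq5\). There is an open set \(O\subseteq M\) with a filtration that satisfies all assumptions of Lemma~\ref{lem:onto}, such that every class of degree zero comes from \(\K^0(T^*O)\).
\end{lemma}
\begin{proof}
If \(n=3\), take \(O=M\) and the kernel of a contact form \cite{Mar}. If \(n\geq5\) is odd, there is a nowhere vanishing one-form \(\alpha\). The condition \(\mathrm d\alpha|_{\ker\alpha}=0\) on its one-jet has codimension \(\binom{n-1}2>n\). By jet transversality, it holds nowhere after a small perturbation. Take \(O=M\) and \(H^1=\ker\alpha\).

If \(n\geq6\) is even, choose a generic pair of one-forms \(\alpha,\beta\). Let \(O\) be the open set where they are linearly independent and where the restrictions of \(\mathrm d\alpha\) and \(\mathrm d\beta\) to \(H^1=\ker\alpha\cap\ker\beta\) are linearly independent. These conditions fail in codimensions \(n-1\) and \(\binom{n-2}2-1\geq n-1\), respectively. So \(C=M\setminus O\) is a compact set of covering dimension at most one. The oriented bundle \(T^*M\) is trivial over \(C\), and \(\K^0(T^*M|_C)\cong\K^0(C)\cong\Cont(C,\Z)\). A class of degree zero thus vanishes over \(C\) and comes from \(T^*O\).

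In each case \(H^1\) has even rank, and the defining forms and the orientation of \(M\) orient it.
\end{proof}

\begin{theorem}\label{thm:scalar}
Let \(M\) be a closed connected oriented manifold of dimension \(n=3\) or \(n\geq5\). There are real vector fields \(X_1,\ldots,X_l\), which span \(TM\) together with their first brackets, such that \(\Delta=\sum X_j^*X_j\) has the following property. For every \(x\in\K_0(M)\) of degree zero, there are \(k\geq1\) and a scalar differential operator
\[P=\Delta^{2k}+\text{terms of classical order less than }4k\]
such that
\begin{enumerate}
\item \(P\) and \(P^*\) are maximally hypoelliptic of degree \(4k\),
\item \((1+\Delta)^{-k}P(1+\Delta)^{-k}\) is a bounded Fredholm operator on \(L^2(M)\) that commutes with \(\Cont(M)\) modulo compact operators and represents \(x\).
\end{enumerate}
In particular, if \(n\) is odd, every class in \(\K_0(M)\) has such a representative.
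\end{theorem}
\begin{proof}
Let \(O\) be as in Lemma~\ref{lem:geom}. The classes of degree zero form a finitely generated group. So they all come from one relatively compact open subset \(O_1\) of \(O\). Choose an open set \(O_2\) with \(O_1\Subset O_2\Subset O\). Take compactly supported sections of \(H^1\) that span \(H^1\) over \(O_2\), together with vector fields that vanish on \(O_1\) and span \(TM\) outside \(O_2\). These are the \(X_j\). Over \(O_1\) they span \(H^1\), and we use them to define \(\Gt\) for the Carnot manifold \(O_1\). All symbol algebras below refer to \(O_1\), and \(\Gamma=\Z/2\).

By Lemma~\ref{lem:onto} and Proposition~\ref{prop:thom}, the class \(x\) comes from \(\K_1^\Gamma(I)\). By Proposition~\ref{prop:stable}, the corner \(I^\Gamma\) of \(I^\sharp\) is stable and full. So \(x\) is the image of the class of some \(T\in\GL_1(I^\Gamma)\). By \eqref{eq:free} and Theorem~\ref{thm:weier} with \(m=0\), we may assume that
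\[T=1+[P']_W.\]
Here \(W\) is a denominator of degree \(2k\), and \(P'\) is a smooth section of \(\com\cap U_{4k}\) with compact support in \(O_1\). Choose \(\psi\in\Cont_c^\infty(O_1,[0,1])\) equal to one on the support of \(P'\). Let \(W_\psi\) and \(u_\psi\) be obtained by inserting \(t=\psi\) into \(W_t\) and \eqref{eq:ut}. Then
\[W_\psi^*W_\psi+P'=\Delta^{2k}+P'',\]
where \(P''\) is again a compactly supported section of \(\com\cap U_{4k}\). The normalisation of this symbol is \(u_\psi^*Tu_\psi\). It is homotopic to \(T\) in \(\GL_1(I)\).

Realise \(P''\) by a differential operator with compact support in \(O_1\). As its leading part lies in \(\com\), we can take it to have classical order less than \(4k\). Define \(P=\Delta^{2k}+P''\) on \(M\). This operator is \(H\)-elliptic on \(O_1\) and equals \(\Delta^{2k}\) outside a compact subset of \(O_1\). Statement (i) is local. It follows from the parametrices in \cite{DH} on \(O_1\), and from the theorems of H\"ormander \cite{Hor} and Rothschild--Stein \cite{RS} on sums of squares elsewhere.

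Let \(B\) be a properly supported parametrix of \((1+\Delta)^k\) on \(O_1\). As \(1+\Delta\) is hypoelliptic, \(((1+\Delta)^{-k}-B)\varphi\) is smoothing for all \(\varphi\in\Cont_c^\infty(O_1)\). So the operator in (ii) is a compact perturbation of \(1+S\), where \(S=B^*P''B\). The operator \(S\) has order zero and compact support in \(O_1\), and the symbol of \(1+S\) is \(u_\psi^*Tu_\psi\). Hence \(1+S\) is bounded and Fredholm, and it commutes with \(\Cont(M)\) modulo compact operators.

Its class is computed as in Theorem~\ref{thm:ewert}(iii). Let \(\mathbb A\) be the \(\Cst\)-algebra of the filtered tangent groupoid of \(O_1\) over \([0,1]\). By \cite[Section 7.3]{Ew1}, an extension of \(1+S\) to this groupoid is a multiplier of \(\mathbb A\) that is invertible and commutes with \(\Cont(M)\) modulo \(\mathbb A\). It defines an element of \(\KK(\Cont(M),\mathbb A)\). This element restricts at \(1\) to the class of \(1+S\), and at \(0\) to the index of \(T\) in \(\K_0(A)\), with the central action of \(\Cont(M)\). The deformation in \cite[Section 9.2]{Ew1} does not require compactness, and it is \(\Cont(M)\)-linear over \(0\). It therefore identifies the class of \(1+S\) with the image of \(\sigma(T)\in\K^0(T^*O_1)\) under the classical map \(\K^0(T^*O_1)\to\K_0(M)\). This image is \(x\).
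\end{proof}

\begin{remark}
Let \(n\) be even. Restricting the Chern character of a class to the zero section gives, up to sign, its degree times the Euler class. So if \(\chi(M)\neq0\), every elliptic operator from a bundle to itself has degree zero. In the dimensions of Theorem~\ref{thm:scalar}, it follows that every elliptic square system of pseudodifferential operators is \(\K\)-homologous to a scalar differential operator, provided that \(n\) is odd or \(\chi(M)\neq0\). The theorem leaves open dimension four, and the classes of non-zero degree when \(\chi(M)=0\).
\end{remark}

\end{document}
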